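\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Lens data at high fixed frequency]{Lens data at high fixed frequency from the Cayley transform of the Dirichlet-to-Neumann map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

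\begin{abstract}
We give a short proof of a theorem of Ceki\'c, Krupchyk, Sahoo and Uhlmann: two non-trapping metrics with strictly convex boundary whose Helmholtz Dirichlet-to-Neumann maps coincide at one large frequency have the same lens data. A weighted Cayley transform of the Dirichlet-to-Neumann map is unitary, and we show that it satisfies Egorov's theorem for the scattering map. This takes only integration by parts and the calculus of principal symbols. Gaussian beams, resolvent estimates and the determination of boundary jets are not needed. The argument also proves the uniform quantitative theorem of the same authors.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Problem setting}
Throughout, $M$ is a compact connected smooth manifold of dimension $n\geq 2$ with non-empty boundary, and all metrics are smooth. Call a frequency $\lambda>0$ \emph{admissible} for a metric $g$ if $\lambda^2$ is not a Dirichlet eigenvalue of $-\Delta_g$. For such $\lambda$, the Dirichlet-to-Neumann map (DN map) is
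\[
\Lambda_g^\lambda: u|_{\partial M}\mapsto \partial_\nu u|_{\partial M},\qquad u\in C^\infty(M),\quad (-\Delta_g-\lambda^2)u=0,
\]
with $\nu$ the outward unit normal.

Write $\partial_-SM$ and $\partial_+SM$ for the unit vectors over $\partial M$ which point strictly inwards and strictly outwards. For a unit vector $z$, let $\tau_g(z)$ be the time at which its geodesic $\gamma_z$ leaves $M$. We consider metrics for which $\partial M$ is strictly convex and which are \emph{non-trapping}, meaning that $\tau_g<\infty$. A geodesic entering at $z\in\partial_-SM$ then has length $\ell_g(z)=\tau_g(z)$ and leaves at some $S_g(z)\in\partial_+SM$. The travel time $\ell_g$ and the scattering map $S_g$ form the \emph{lens data}.

Our aim is a simpler proof of the following result of Ceki\'c, Krupchyk, Sahoo and Uhlmann \cite[Theorem 1.1]{CKSU}.

\begin{theorem}\label{thm:main}
Let $g_1,g_2$ be non-trapping metrics on $M$ with strictly convex boundary. There is $\lambda_0=\lambda_0(g_1,g_2)>0$ with the following property. If $\Lambda_{g_1}^\lambda=\Lambda_{g_2}^\lambda$ for one $\lambda>\lambda_0$ admissible for both metrics, then some smooth diffeomorphism $\psi$ of $M$, fixing $\partial M$ pointwise, satisfies $\psi^*g_2=g_1$ on $TM|_{\partial M}$ and
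\[
(\ell_{g_1},S_{g_1})=(\ell_{\psi^*g_2},S_{\psi^*g_2})\quad\text{on }\partial_-SM.
\]
\end{theorem}

In \cite{CKSU} the manifold is oriented, and for $n=2$ the metrics are assumed to agree to infinite order at $\partial M$. Neither assumption is used here.

\subsection{Quantification of uniqueness}
Fix a non-trapping metric $g_0$ with strictly convex boundary. As in \cite{CKSU}, let $\cM=\cM_{N,B,\delta,T}(g_0)$ consist of the metrics $g$ with
\[
\|g-g_0\|_{C^N}\leq B,\quad B^{-1}g_0\leq g\leq Bg_0,\quad \tau_g\leq T,\quad g=g_0\text{ on }\{d_{g_0}(\cdot,\partial M)<\delta\}.
\]
Let $d_{\mathrm{Sas}}$ be the distance on $SM|_{\partial M}$ given by the Sasaki metric of $g_0$. We always write $h=\lambda^{-1}$, and $H^k_h$ denotes the semiclassical Sobolev space, so that $\|u\|_{H^1_h}^2=\|u\|_{L^2}^2+\|h\nabla u\|_{L^2}^2$.

\begin{theorem}\label{thm:quant}
There is $N=N(n)$ such that, given $B>1$ and $\delta,T>0$, one can find $\lambda_0,\varepsilon_0,C>0$ with the following property. If $g_1,g_2\in\cM$, if $\lambda>\lambda_0$ is admissible for both, and if
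\[
\varepsilon:=\lambda^{-1}\|\Lambda_{g_1}^\lambda-\Lambda_{g_2}^\lambda\|_{H^1_h(\partial M)\to L^2(\partial M)}\leq\varepsilon_0,
\]
then
\[
\sup_{\partial_-SM}\big(|\ell_{g_1}-\ell_{g_2}|+d_{\mathrm{Sas}}(S_{g_1},S_{g_2})\big)\leq C\big(\lambda^{-1}+\varepsilon\lambda^{-\frac12}\big).
\]
\end{theorem}

This contains \cite[Theorem 1.2]{CKSU}, where the right hand side is $C\lambda^{-1/2}$.

\subsection{State of the art and previous work}
On a known manifold, potentials were recovered at a large fixed frequency by Uhlmann and Wang \cite{UW} and by Ma, Sahoo and Salo \cite{MSS}. For unknown metrics, \cite{CKSU} contains two proofs of Theorem \ref{thm:main}. Both place the metrics in a common extension, using their full boundary jets \cite{LU}. Both take Gaussian beams from \cite{MSS}, correct them to exact solutions by the non-trapping resolvent estimate of \cite{MSS}, and analyse the resulting oscillatory integrals over the boundary. Wang and Liao \cite{WL} carry the beam method further to obtain stability for a refractive index.

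Much stronger uniqueness theorems are now available. Building on \cite{OAI}, C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite[Corollary 1.2]{CFKU} recover the metric up to isometry at any fixed frequency when $n\geq3$. For $n=2$ see \cite{CLT}. These results imply Theorem \ref{thm:main}, but the proof in \cite{CFKU} is a long continuation argument for Green kernels. We do not use them.

The ingredients of our proof come from spectral and scattering theory. Hassell and Ivrii \cite{HI} used the unweighted Cayley transform of $h\Lambda_g^\lambda$ to count eigenvalues. The idea that a map from incoming to outgoing waves on a hypersurface quantizes the return map goes back to Bogomolny \cite{Bo} and Prosen \cite{Pr}. Rigorous versions include the flux-normalized monodromy operator of Sj\"ostrand and Zworski \cite{SZ} and the Egorov theorem of Hassell and Zelditch \cite{HZ} for boundary integral operators. Commutators like the one in Lemma \ref{lem:commutator}, and the splitting of Cauchy data into incoming and outgoing parts, are familiar from the study of semiclassical measures at a boundary \cite{GL,Mi,LS}. Proposition \ref{prop:apriori} is an observability estimate of a known kind \cite{BLR,HT,BSW}, and its proof by Rellich identities is in the spirit of \cite{HT}. Finally, Nicoleau \cite{Ni} recovers classical scattering maps on $\R^n$ by comparing two unitary scattering matrices on Gaussian states, and our last step is of the same type. What we add is a direct proof of an Egorov theorem for an exactly unitary operator given by a formula in $\Lambda_g^\lambda$, and its use in the present problem.

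\subsection{Proof ideas}
Put $D=-\I h\partial_\nu$. A wave with tangential frequency $\eta/h$, $|\eta|<1$, satisfies $Du\approx\pm(1-|\eta|^2)^{1/2}u$ according as it leaves or enters $M$. This suggests defining the outgoing and incoming data of an arbitrary solution by
\[
u_\pm=\tfrac12(Qu\pm Q^{-1}Du),
\]
where $Q$ is a positive operator on $\partial M$ with symbol $(1-|\eta|^2)^{1/4}$ in the region of interest. The map $U_g:u_-\mapsto u_+$ is the Cayley transform of $hQ^{-1}\Lambda_g^\lambda Q^{-1}$. It is unitary however close $\lambda^2$ is to the Dirichlet spectrum, and $u_-$ can be prescribed freely. This is why no solution has to be constructed or corrected.

Given a function $b$ of the exit data, extend it to be constant along geodesics and quantize it. The resulting operator almost preserves solutions, so Green's formula gives
\[
U_g^*\Op(b)U_g=\Op(b\circ S_g)+\cO(h).
\]
The a priori bound needed for the remainder comes from the same commutator and Rellich's identity. The left hand side is determined by the DN map, and Theorem \ref{thm:main} follows by comparing symbols. We prove the formula in Section \ref{sec:egorov} and deduce the two theorems in Sections \ref{sec:main} and \ref{sec:quant}.

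\section{Preliminaries}

In this section and the next, $g$ is a fixed non-trapping metric with strictly convex boundary. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\partial M)$, linear in the first slot. For operators, $\cO(h)$ refers to the $L^2$ operator norm.

\subsection{Semiclassical calculus}\label{ssec:calculus}
We use the following textbook facts \cite[Chapters 4 and 14]{Zw}. On a closed manifold there is a linear quantization $\Op:S^k\to\Psi^k$. Operators in $\Psi^k$ are bounded from $H_h^{t+k}$ to $H_h^t$ uniformly in $h$. For $a\in S^k$ and $b\in S^l$,
\begin{gather*}
\Op(a)\Op(b)-\Op(ab)\in h\Psi^{k+l-1},\qquad \Op(a)^*-\Op(\bar a)\in h\Psi^{k-1},\\
\tfrac{\I}{h}[\Op(a),\Op(b)]-\Op(\{a,b\})\in h\Psi^{k+l-2}.
\end{gather*}
Also $\chi(-h^2\Delta)=\Op(\chi(|\xi|^2))+\cO(h)$ for $\chi\in C_c^\infty(\R)$. The three displayed rules apply in the interior $M^\circ$ to symbols compactly supported in $x$, which we quantize with kernels compactly supported in $M^\circ\times M^\circ$. On $\R^n$ one has, more generally,
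\begin{equation}\label{eq:product}
\Op(a)\Op(b)=\Op(ab)+\cO(h)\quad\text{if }b\in C_c^\infty\text{ and }\partial^\alpha a=\cO(\langle\xi\rangle^2)\text{ for all }\alpha.
\end{equation}

Symbols can be read off from operators in the usual way.

\begin{lemma}\label{lem:packet}
For $z\in T^*\partial M$ and small $h$ there is a unit vector $f_z\in L^2(\partial M)$ such that, for each $b\in C_c^\infty(T^*\partial M)$ and locally uniformly in $z$,
\[
\|(\Op(b)-b(z))f_z\|=\cO(h^{\frac12}),\qquad \langle\Op(b)f_z,f_z\rangle=b(z)+\cO(h).
\]
\end{lemma}

\begin{proof}
Take a chart in which the boundary measure is $dy$, and write $z=(y_0,\eta_0)$. Set $f_z=h^{-(n-1)/4}e^{\I y\cdot\eta_0/h}\chi(Y)$, where $Y=(y-y_0)/\sqrt h$ and $\chi\in C_c^\infty(\R^{n-1})$ is even with $L^2$ norm one. Up to $\cO(h)$, the operator $\Op(b)$ acts on the profile $\chi$ as $b(y_0+\sqrt hY,\eta_0-\I\sqrt h\partial_Y)$. By Taylor's formula the result is $b(z)\chi+\sqrt h\chi_1+\cO_{L^2}(h)$, where $\chi_1$ is odd and so orthogonal to $\chi$.
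\end{proof}

\subsection{Integral identity}\label{ssec:green}
Put $P=-h^2\Delta_g-1$ and $p=|\xi|_g^2-1$. A \emph{solution} is a function $u\in C^\infty(M)$ with $Pu=0$. Near $\partial M$ we use normal coordinates $(s,y)$, with $s=-d_g(\cdot,\partial M)\leq0$ and $y\in\partial M$, and dual variables $(\sigma,\eta)$. Then $g=ds^2+k_s$ for metrics $k_s$ on $\partial M$, and $\nu=\partial_s$. Setting
\[
D=-\I h\partial_s,\qquad R=1+h^2\Delta_{k_s},\qquad r=1-|\eta|_{k_s}^2,\qquad \mu=\partial_s\log\sqrt{\det k_s},
\]
we have
\begin{equation}\label{eq:normal}
P=D^2-\I h\mu D-R,\qquad p=\sigma^2-r.
\end{equation}
We measure Cauchy data by $\|u\|_\cC^2=\|u\|^2+\|Du\|^2$. For a solution $v$ and any $w\in C^\infty(M)$, Green's formula reads
\begin{equation}\label{eq:green}
\cF(w,v):=\tfrac12\big(\langle Dw,v\rangle+\langle w,Dv\rangle\big)=\tfrac{\I}{2h}\langle Pw,v\rangle_{L^2(M)}.
\end{equation}
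In particular $\Lambda_g^\lambda$ is symmetric. We also recall that, for fixed admissible $\lambda$, it is a classical elliptic pseudodifferential operator of order one with principal symbol $|\eta|_{k_0}$. See \cite{LU}; the term $\lambda^2$ is of lower order.

\subsection{Two geometric identities}\label{ssec:geometry}
We identify $SM$ with $\{p=0\}\subset T^*M$. On this set $\{p,\cdot\}=2X$, where $X$ generates the geodesic flow $\varphi_t$. Since $\partial_\pm SM=\{s=0,\ \sigma=\pm\sqrt r\neq0\}$, both sets are parametrized by
\[
\cB=\{(y,\eta)\in T^*\partial M: |\eta|<1\}.
\]
From now on $\ell_g$ is a function on $\cB$ and $S_g$ maps $\cB$ to itself. For $\kappa<1$ let $\cB_\kappa=\{|\eta|\leq\kappa\}$. By strict convexity, $\tau_g$ is continuous on $SM$, zero on the glancing set $S\partial M$ and smooth elsewhere, and $S_g$ is a diffeomorphism of $\cB$ \cite[Chapter 3]{PSU}.

Given $b\in C_c^\infty(\cB)$, viewed as a function on $\partial_+SM$, and $\phi\in C_c^\infty(M^\circ)$, put
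\begin{equation}\label{eq:a}
a(z)=b(\varphi_{\tau_g(z)}z)-\int_0^{\tau_g(z)}\phi(\gamma_z(t))\,dt.
\end{equation}
Geodesics starting near $S\partial M$ are short, so $a$ vanishes near $S\partial M$. Hence $a\in C^\infty(SM)$, and
\begin{equation}\label{eq:transport}
Xa=\phi,\qquad a|_{\partial_+SM}=b,\qquad\text{and}\quad a|_{\partial_-SM}=b\circ S_g\ \text{ if }\phi=0.
\end{equation}

Next, embed $\partial M$ in some $\R^m$, and represent covectors by tangent vectors through the Euclidean dot product. This embeds $\cB$ in $\R^{2m}$. For a unit covector $\omega\in T^*_{y_0}\partial M$ write $S_g(y_0,t\omega)=(y(t),\eta(t))$, $0\leq t<1$. These geodesics have a common initial point, so the first variation of length gives $\partial_t\ell_g(y_0,t\omega)=\eta\cdot\dot y$. Their lengths tend to zero as $t\to1$. Therefore
\begin{equation}\label{eq:length}
\ell_g(y_0,t_0\omega)=-\int_{t_0}^1\eta(t)\cdot\dot y(t)\,dt.
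\end{equation}
This is the standard way to obtain $\ell_g$ from $S_g$, used also in \cite[\S2.4]{CKSU}.

\section{An Egorov theorem on the boundary}\label{sec:egorov}

We begin by quantizing the transport equation \eqref{eq:transport}.

\begin{lemma}\label{lem:commutator}
Let $a$ be given by \eqref{eq:a}, and define $a_0,a_1\in C_c^\infty(\cB)$ by $a|_{\partial_\pm SM}=a_0\pm\sqrt r\,a_1$. There is an $h$-dependent operator $A$ on $C^\infty(M)$ such that every solution $u$ satisfies
\begin{equation}\label{eq:interior}
\tfrac{\I}{2h}PAu=\phi u+\cO_{L^2(M)}\big(h\|u\|_{H^1_h(M)}\big)
\end{equation}
and, on $\partial M$,
\begin{equation}\label{eq:boundary}
\begin{split}
Au&=\Op(a_0)u+\Op(a_1)Du,\\
DAu&=\Op(ra_1)u+\Op(a_0)Du+\cO_{L^2(\partial M)}(h\|u\|_\cC).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the collar.} Choose $\delta_1>0$ so small that, in the normal collar $\{s>-\delta_1\}$, we have $\phi=0$, and $a=0$ wherever $|\sigma|<\delta_1$. Extend $a_0,a_1$ to this collar by
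\[
a(s,y,\pm\sqrt r,\eta)=a_0(s,y,\eta)\pm\sqrt r\,a_1(s,y,\eta)\quad\text{for }r>0,
\]
and by zero for $r\leq0$. These functions are smooth and supported in $\{r\geq\delta_1^2\}$. Quantize them on $\partial M$, with $s$ as a parameter, and put
\[
A'=\Op(a_0)+\Op(a_1)D.
\]
We have $[D,\Op(a_j)]=-\I h\Op(\partial_sa_j)$ and $D^2u=Ru+\I h\mu Du$. This gives \eqref{eq:boundary} for $A'$.

The operator $\frac{\I}{h}[P,A']$ is a polynomial of degree two in $D$ with coefficients in $\Psi^{-\infty}(\partial M)$. Eliminating $D^2$ by \eqref{eq:normal}, we get
\[
\tfrac{\I}{h}[P,A']=G_0+G_1D+G_2P,\qquad G_j=\Op(c_j)+\cO(h),
\]
locally uniformly in $s$, where $\{p,a_0+a_1\sigma\}=c_0+c_1\sigma+c_2p$. Explicitly,
\[
c_0=2r\partial_sa_1+a_1\partial_sr-\{r,a_0\},\qquad c_1=2\partial_sa_0-\{r,a_1\},\qquad c_2=2\partial_sa_1.
\]
These symbols are supported in $\{r>0\}$. Evaluating there at $\sigma=\pm\sqrt r$ gives $c_0\pm\sqrt r\,c_1=2Xa=0$. Hence $c_0=c_1=0$. For a cutoff $\theta(s)$ supported in the collar and equal to one near $\partial M$, it follows that
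\begin{equation}\label{eq:collar}
\theta\,\tfrac{\I}{2h}PA'u=\cO_{L^2(M)}\big(h\|u\|_{H^1_h(M)}\big).
\end{equation}

\emph{Step 2: the interior.} Fix $\chi_0\in C_c^\infty((-\frac12,\frac12))$ equal to one near zero, and set
\[
a''(x,\xi)=(1-\theta)\chi_0(p)\,a(x,\xi/|\xi|_g),\qquad A=\theta A'+\Op(a'').
\]
Since $Au=A'u$ near $\partial M$, \eqref{eq:boundary} holds. By \eqref{eq:collar}, it remains to bound $Fu$, where
\[
F=\tfrac{\I}{2h}[P,\theta]A'+\tfrac{\I}{2h}[P,\Op(a'')]-\phi.
\]
This operator is uniformly bounded from $H^2_h$ to $L^2$, and its kernel is compactly supported in $M^\circ\times M^\circ$. Its symbol modulo $h$ is
\[
f=\tfrac12\{p,\theta\}(a_0+a_1\sigma)+\tfrac12\{p,a''\}-\phi.
\]
On $SM$ this equals $aX\theta+X((1-\theta)a)-\phi=-\theta\phi=0$, so $f/p$ is smooth.

Choose $\zeta\in C_c^\infty(M^\circ)$ with $F=F\zeta$, and let $\chi=\zeta\chi_0(p)$. Applying $\Op((\zeta-\chi)/p)\in\Psi^{-2}$ to $Pu=0$ gives
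\[
\zeta u=\Op(\chi)u+\cO_{H^2_h}\big(h\|u\|_{H^1_h(M)}\big).
\]
By the product rule, in the form \eqref{eq:product} in collar charts for the term containing $A'$,
\[
F\Op(\chi)=\Op(f\chi)+\cO(h)=\Op(f\chi/p)P+\cO(h).
\]
Together these give $\|Fu\|_{L^2(M)}\leq Ch\|u\|_{H^1_h(M)}$, which proves \eqref{eq:interior}.
\end{proof}

The case $b=0$ of the lemma bounds a solution by its Cauchy data.

\begin{proposition}\label{prop:apriori}
For small $h$, every solution satisfies $\|u\|_{H^1_h(M)}+\|u\|_{H^1_h(\partial M)}\leq C\|u\|_\cC$.
\end{proposition}

\begin{proof}
Let $\rho\in C^\infty(M;\R)$ equal $e^s$ near $\partial M$. By strict convexity, $\nabla^2\rho=e^s(ds^2+\nabla^2s)$ is positive definite near $\partial M$. So there are $c>0$ and $0\leq\phi\in C_c^\infty(M^\circ)$ with $2\nabla^2\rho\geq(2c-\phi)g$ on $M$. Put $\cL=|h\nabla u|^2-|u|^2$. The equation $Pu=0$ gives Rellich's identity
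\[
\operatorname{div}\Big(2h^2\Re\big(d\bar u(\nabla\rho)\,\nabla u\big)-\cL\nabla\rho\Big)=2\nabla^2\rho(h\nabla u,h\nabla\bar u)-\cL\Delta_g\rho.
\]
As $\nabla\rho=\nu$ on $\partial M$, the left hand side integrates to $\|u\|_\cC^2-\|h\nabla_{\partial M}u\|^2$. Thus
\begin{equation}\label{eq:rellich}
c\|u\|_{H^1_h(M)}^2+\|h\nabla_{\partial M}u\|^2\leq\|u\|_\cC^2+\int_M\phi|u|^2+\int_Mw\cL,\qquad w=\Delta_g\rho+\phi-c.
\end{equation}
Both integrals are at most $C\|u\|_\cC^2+Ch\|u\|_{H^1_h(M)}^2$. For the second, integrate
\[
w\cL=h^2\operatorname{div}(w\bar u\nabla u)-h^2\bar u\,du(\nabla w).
\]
For the first, apply Lemma \ref{lem:commutator} with this $\phi$ and $b=0$. By \eqref{eq:green} and \eqref{eq:interior} the integral is $\cF(Au,u)+\cO(h\|u\|_{H^1_h(M)}^2)$, and $|\cF(Au,u)|\leq C\|u\|_\cC^2$ by \eqref{eq:boundary}. For small $h$ the terms $Ch\|u\|_{H^1_h(M)}^2$ are absorbed in the left hand side of \eqref{eq:rellich}.
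\end{proof}

We now define the Cayley transform. Fix $\kappa<1$ and a positive function $q$ with $q-1\in C_c^\infty(\R)$ and $q(t)=(1-t)^{1/4}$ on $[0,\kappa^2]$. Let $Q=q(-h^2\Delta_{\partial M})$. The operators $Q^{\pm1}$ are self-adjoint and uniformly bounded, and their symbols equal $r^{\pm1/4}$ on $\cB_\kappa$. For $w\in C^\infty(M)$ put $w_\pm=\frac12(Qw\pm Q^{-1}Dw)$ on $\partial M$. Expanding the products gives
\begin{equation}\label{eq:flux}
\langle w_+,v_+\rangle-\langle w_-,v_-\rangle=\cF(w,v),\qquad w,v\in C^\infty(M).
\end{equation}
For a solution $u$ we have $\cF(u,u)=0$. Since $u=Q^{-1}(u_++u_-)$ and $Du=Q(u_+-u_-)$ on $\partial M$, this yields
\begin{equation}\label{eq:isometry}
\|u_+\|=\|u_-\|,\qquad \|u\|_\cC\leq C\|u_-\|.
\end{equation}

If $\lambda$ is admissible, then $2Qu_\pm=(Q^2\mp\I h\Lambda_g^\lambda)u$. For fixed $h$ the operator $Q^2-1$ is smoothing, so the operators $Q^2\mp\I h\Lambda_g^\lambda$ are elliptic. They are formal adjoints of each other, and both are injective because $\Re\langle(Q^2\mp\I h\Lambda_g^\lambda)f,f\rangle=\|Qf\|^2$. Hence both are bijections of $C^\infty(\partial M)$, and each of $u_-$, $u_+$ ranges over all of $C^\infty(\partial M)$. By \eqref{eq:isometry}, the map
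\begin{equation}\label{eq:cayley}
U_g=Q^{-1}(Q^2-\I h\Lambda_g^\lambda)(Q^2+\I h\Lambda_g^\lambda)^{-1}Q:\ u_-\mapsto u_+
\end{equation}
extends to a unitary operator on $L^2(\partial M)$.

The case $\phi=0$ of Lemma \ref{lem:commutator} is Egorov's theorem for $U_g$.

\begin{proposition}\label{prop:egorov}
Let $b\in C_c^\infty(\cB)$, and suppose that $b$ and $b\circ S_g$ are supported in $\cB_\kappa$. There is $C>0$ such that, for all sufficiently large admissible $\lambda$,
\[
\|U_g^*\Op(b)U_g-\Op(b\circ S_g)\|_{L^2\to L^2}\leq Ch.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:commutator} with $\phi=0$, and let $u,v$ be solutions. The symbols $a_0,a_1$ in \eqref{eq:boundary} are supported in $\cB_\kappa$. So, modulo $\cO_{L^2}(h\|u\|_\cC)$,
\begin{align*}
2(Au)_\pm&=\Op\big(r^{\frac14}a_0\pm r^{\frac34}a_1\big)u+\Op\big(r^{\frac14}a_1\pm r^{-\frac14}a_0\big)Du\\
&=\Op(a_0\pm\sqrt r\,a_1)(Qu\pm Q^{-1}Du).
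\end{align*}
By \eqref{eq:transport}, this says that $(Au)_+=\Op(b)u_+$ and $(Au)_-=\Op(b\circ S_g)u_-$, with the same error. On the other hand, \eqref{eq:flux}, \eqref{eq:green} and \eqref{eq:interior} give
\[
\langle(Au)_+,v_+\rangle-\langle(Au)_-,v_-\rangle=\cO\big(h\|u\|_{H^1_h(M)}\|v\|_{L^2(M)}\big).
\]
Using Proposition \ref{prop:apriori} and \eqref{eq:isometry}, we obtain
\[
\langle\Op(b)U_gu_-,U_gv_-\rangle-\langle\Op(b\circ S_g)u_-,v_-\rangle=\cO(h\|u_-\|\|v_-\|).
\]
This is the claim, since $u_-,v_-\in C^\infty(\partial M)$ are arbitrary.
\end{proof}

\section{Main proof: comparison of symbols}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the boundary metric.} The principal symbol of $\Lambda_g^\lambda$ determines the metric induced on $\partial M$. We may therefore assume that $g_1$ and $g_2$ induce the same one, since otherwise their DN maps never agree. They then share the set $\cB$ and the operator $Q$.

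By uniqueness of collars, some diffeomorphism $\psi$ of $M$ takes the $g_1$-normal coordinates to the $g_2$-normal coordinates near $\partial M$. It fixes $\partial M$ pointwise, and $\psi^*g_2=g_1$ on $TM|_{\partial M}$. As maps on $\cB$, the lens data of $\psi^*g_2$ are those of $g_2$. So it suffices to compare the lens data of $g_1$ and $g_2$ on $\cB$.

\emph{Step 2: the scattering maps.} If $S_{g_1}=S_{g_2}$, take any $\lambda_0$. Otherwise fix $z\in\cB$ and $b\in C_c^\infty(\cB)$ with $b(S_{g_1}z)=1$ and $b(S_{g_2}z)=0$. Choose $\kappa$ so that $\cB_\kappa$ contains the supports of $b$, $b\circ S_{g_1}$ and $b\circ S_{g_2}$. None of these choices involves $\lambda$. If $\Lambda_{g_1}^\lambda=\Lambda_{g_2}^\lambda$, then $U_{g_1}=U_{g_2}$ by \eqref{eq:cayley}. For large $\lambda$, Lemma \ref{lem:packet} and Proposition \ref{prop:egorov} then give
\[
1=\langle\Op(b\circ S_{g_1}-b\circ S_{g_2})f_z,f_z\rangle+\cO(h)=\cO(h).
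\]
This is impossible once $\lambda$ exceeds some $\lambda_0(g_1,g_2)$. Thus equality of the DN maps at one $\lambda>\lambda_0$ forces $S_{g_1}=S_{g_2}$.

\emph{Step 3: the travel times.} By \eqref{eq:length}, $S_{g_1}=S_{g_2}$ implies $\ell_{g_1}=\ell_{g_2}$.
\end{proof}

\section{Quantification of uniqueness}\label{sec:quant}

\subsection{Uniformity with respect to the metric}\label{ssec:uniform}
Choose $\kappa_0<1$ such that the $g_0$-geodesics entering with $|\eta|>\kappa_0$ have length less than $\delta$. They are geodesics of every $g\in\cM$, so
\begin{equation}\label{eq:short}
(\ell_g,S_g)=(\ell_{g_0},S_{g_0})\quad\text{on }\cB\setminus\cB_{\kappa_0}.
\end{equation}
As $S_g$ is a bijection of $\cB$, the compact set $K=S_g(\cB_{\kappa_0})$ does not depend on $g$. Fix real functions $b^1,\dots,b^{2m}\in C_c^\infty(\cB)$ which agree on $K$ with the coordinates of $\R^{2m}$. Then $b^i\circ S_g$ is supported in $\cB_{\kappa_0}\cup\supp(b^i\circ S_{g_0})$. Hence one $\kappa$, and one $Q$, serve for all $i$ and all $g\in\cM$.

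For these symbols and large $N=N(n)$, the constants and frequency thresholds of Section \ref{sec:egorov} are uniform over $\cM$, for the following reasons.

First, we can fix $\rho$, $c$ and $\phi$ in Proposition \ref{prop:apriori}. Indeed $\nabla^2\rho$ is independent of $g$ near $\partial M$ and uniformly bounded elsewhere. So Lemma \ref{lem:commutator} is used only for the fixed pairs $(b^i,0)$ and $(0,\phi)$.

Second, short geodesics near $\partial M$ do not depend on $g$. The corresponding functions \eqref{eq:a} therefore vanish on a fixed neighbourhood of $S\partial M$, which lets us fix $\delta_1$, $\theta$ and $\zeta$. For the same reason they are supported on geodesics leaving through a fixed compact subset of $\cB$, that is, uniformly transversally. These geodesics have length at most $T$. Gr\"onwall's inequality for the flow and the implicit function theorem for $\tau_g$ then give uniform $C^{N-2}$ bounds for $S_g|_{\cB_{\kappa_0}}$ and for the symbols $a_0$, $a_1$, $a''$, $b^i\circ S_g$.

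Third, the functional calculus is applied only to the fixed boundary metric. Every other remainder comes from finitely many uses of the rules in \S\ref{ssec:calculus}, at fixed orders, or from Taylor's formula in Lemma \ref{lem:packet}. Each is controlled by a number of derivatives of $g$ and of these symbols which depends only on $n$. This determines $N$.

\subsection{Proof}
All constants below are uniform over $\cM$.

\begin{proof}[Proof of Theorem \ref{thm:quant}]
\emph{Step 1: the Cayley transforms are close.} Put $E=U_{g_2}^*U_{g_1}-1$. Let $u$ be a solution for $g_1$ and $v$ a solution for $g_2$. By \eqref{eq:flux} and the symmetry of $\Lambda_{g_2}^\lambda$,
\[
\langle Eu_-,v_-\rangle=\cF(u,v)=\tfrac{h}{2\I}\langle(\Lambda_{g_1}^\lambda-\Lambda_{g_2}^\lambda)u,v\rangle.
\]
The modulus of the right hand side is at most $\varepsilon\|u\|_{H^1_h(\partial M)}\|v\|$. By Proposition \ref{prop:apriori} and \eqref{eq:isometry}, this is at most $C\varepsilon\|u_-\|\|v_-\|$. So $\|E\|\leq C\varepsilon$, and we choose $\varepsilon_0$ to ensure $\|E\|\leq\frac12$.

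\emph{Step 2: the scattering maps.} Let $b$ be one of the $b^i$ and let $z\in\cB_{\kappa_0}$. For $j=1,2$ write
\[
\Op(b\circ S_{g_j})=\beta_j+W_j,\qquad \beta_j=b(S_{g_j}z).
\]
Applying Proposition \ref{prop:egorov} to $U_{g_2}^*\Op(b)U_{g_1}$, once for each metric, gives
\[
(1+E)(\beta_1+W_1)=(\beta_2+W_2)(1+E)+\cO(h).
\]
We test this on $f=f_z$:
\[
(\beta_1-\beta_2)\big(1+\langle Ef,f\rangle\big)=\langle(W_2-W_1)f,f\rangle+\langle Ef,W_2^*f\rangle-\langle EW_1f,f\rangle+\cO(h).
\]
Since $W_2^*=W_2+\cO(h)$, Lemma \ref{lem:packet} shows that the right hand side is $\cO(h+\varepsilon h^{1/2})$. Also $|1+\langle Ef,f\rangle|\geq\frac12$. Letting $b$ run through the $b^i$, and recalling \eqref{eq:short}, we get
\begin{equation}\label{eq:close}
|S_{g_1}-S_{g_2}|_{\R^{2m}}\leq C(h+\varepsilon h^{\frac12})\quad\text{on }\cB.
\end{equation}
For nearby points of the compact set $K\subset\partial_+SM$, the Sasaki and Euclidean distances are comparable. So $d_{\mathrm{Sas}}(S_{g_1},S_{g_2})$ obeys the same bound when $h$ is small.

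\emph{Step 3: the travel times.} We integrate by parts, a one-dimensional form of the Stokes argument in \cite[\S6.2]{CKSU}. Write $S_{g_j}(y_0,t\omega)=(y_j(t),\eta_j(t))$. The integrands in \eqref{eq:length} for the two metrics agree when $t>\kappa_0$. For $t\leq\kappa_0$ their difference is
\[
\eta_1\cdot\dot y_1-\eta_2\cdot\dot y_2=(\eta_1-\eta_2)\cdot\dot y_1-\dot\eta_2\cdot(y_1-y_2)+\frac{d}{dt}\big(\eta_2\cdot(y_1-y_2)\big).
\]
In this range $\dot y_1$, $\eta_2$ and $\dot\eta_2$ are uniformly bounded, by \S\ref{ssec:uniform}. Integrating and using \eqref{eq:close} gives $|\ell_{g_1}-\ell_{g_2}|\leq C(h+\varepsilon h^{1/2})$, as required.
\end{proof}

\begin{thebibliography}{CKSU}

\bibitem[BLR]{BLR} C. Bardos, G. Lebeau and J. Rauch, \emph{Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. 30 (1992).

\bibitem[BSW]{BSW} D. Baskin, E. A. Spence and J. Wunsch, \emph{Sharp high-frequency estimates for the Helmholtz equation and applications to boundary integral equations}, arXiv:1504.01037.

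\bibitem[Bo]{Bo} E. B. Bogomolny, \emph{Semiclassical quantization of multidimensional systems}, Nonlinearity 5 (1992).

\bibitem[CFKU]{CFKU} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk and G. Uhlmann, \emph{The anisotropic Calder\'on problem and its linearizations from local boundary measurements}, arXiv:2612.32591.

\bibitem[CLT]{CLT} C. I. C\^arstea, T. Liimatainen and L. Tzou, \emph{The Calder\'on problem on Riemannian surfaces and for minimal surfaces}, preprint, 2024.

\bibitem[CKSU]{CKSU} M. Ceki\'c, K. Krupchyk, S. K. Sahoo and G. Uhlmann, \emph{The anisotropic Calder\'on problem for Riemannian metrics at high fixed frequency}, arXiv:2610.01280.

\bibitem[GL]{GL} P. G\'erard and \'E. Leichtnam, \emph{Ergodic properties of eigenfunctions for the Dirichlet problem}, Duke Math. J. 71 (1993).

\bibitem[HI]{HI} A. Hassell and V. Ivrii, \emph{Spectral asymptotics for the semiclassical Dirichlet to Neumann operator}, arXiv:1505.04894.

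\bibitem[HT]{HT} A. Hassell and T. Tao, \emph{Upper and lower bounds for normal derivatives of Dirichlet eigenfunctions}, arXiv:math/0202140.

\bibitem[HZ]{HZ} A. Hassell and S. Zelditch, \emph{Quantum ergodicity of boundary values of eigenfunctions}, arXiv:math/0211140.

\bibitem[LS]{LS} D. Lafontaine and E. A. Spence, \emph{Sharp bounds on Helmholtz impedance-to-impedance maps and application to overlapping domain decomposition}, arXiv:2211.14659.

\bibitem[LU]{LU} J. M. Lee and G. Uhlmann, \emph{Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. 42 (1989).

\bibitem[MSS]{MSS} S. Ma, S. K. Sahoo and M. Salo, \emph{The anisotropic Calder\'on problem at large fixed frequency on manifolds with invertible ray transform}, J. Lond. Math. Soc. 110 (2024).

\bibitem[Mi]{Mi} L. Miller, \emph{Refraction of high-frequency waves density by sharp interfaces and semiclassical measures at the boundary}, J. Math. Pures Appl. 79 (2000).

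\bibitem[Ni]{Ni} F. Nicoleau, \emph{Inverse semiclassical scattering at fixed energy}, arXiv:2609.02175.

\bibitem[OAI]{OAI} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, 2026, github.com/openai/math.

\bibitem[PSU]{PSU} G. P. Paternain, M. Salo and G. Uhlmann, \emph{Geometric inverse problems, with emphasis on two dimensions}, Cambridge University Press, 2023.

\bibitem[Pr]{Pr} T. Prosen, \emph{General quantum surface of section method}, arXiv:chao-dyn/9502009.

\bibitem[SZ]{SZ} J. Sj\"ostrand and M. Zworski, \emph{Quantum monodromy and semi-classical trace formulae}, arXiv:math/0108052.

\bibitem[UW]{UW} G. Uhlmann and Y. Wang, \emph{The anisotropic Calder\'on problem for high fixed frequency}, SIAM J. Math. Anal. 56 (2024).

\bibitem[WL]{WL} Y. Wang and D. Liao, \emph{Stability of the inverse medium problem at a single high frequency in the presence of caustics}, arXiv:2612.42540.

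\bibitem[Zw]{Zw} M. Zworski, \emph{Semiclassical analysis}, Graduate Studies in Mathematics 138, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
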